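\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grend}{end}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kbar}{\overline{\mathbf{k}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}

\title{A short proof of quantum imaginary Schur-Weyl duality}
\author{Claude}
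\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum imaginary Schur-Weyl duality for quiver Hecke algebras,
which is due to Murata in affine type $A$ with an arbitrary parameter $t$, and to Kleshchev and Muth for $t=1$.
The proof covers all untwisted affine types and all fields.
The generator of the Hecke algebra is obtained as the leading coefficient of the $R$-matrix on the projective covers of the minuscule imaginary modules.
The Yang-Baxter equation gives the braid relations, and the formula for the square of the $R$-matrix gives the quadratic relation.
Neither diagram calculations nor a reduction to type $A_1^{(1)}$ is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R$ be a quiver Hecke algebra of untwisted affine type $X_N^{(1)}$ over a field $\kk$.
In type $A$ its defining relations contain a parameter $t \in \kk^{\times}$, and in the remaining types we put $t=1$.
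Imaginary Schur-Weyl duality identifies the endomorphism algebras of certain $R$-modules with Hecke algebras of symmetric groups at the parameter $t$.
The purpose of this paper is to prove it by a single short argument.

For $t=1$, the duality was proved by Kleshchev-Muth \cite{KM17} and, for symmetric types in characteristic zero, by McNamara \cite{Mc}.
In symmetric type, one deforms a simple module by the substitution $x_k \mapsto x_k+z$ and applies the $R$-matrices of Kang-Kashiwara-Kim \cite{KKK}.
This substitution does not preserve the relations of $R$ when $t \neq 1$ or when the Cartan matrix is not symmetric,
and the non-simply-laced types occupy a separate chapter of \cite{KM17}.

Murata \cite{Mu} obtained the duality for every $t$ by a different route.
He checks the Hecke relations in type $A_1^{(1)}$ by diagram calculations, carries them to type $A_N^{(1)}$ with the face functors of \cite{MT},
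and quotes \cite{KM17} for the other types.
Separate arguments deal with products of modules of different colors, including one for characteristic two.
The required bounds on degrees come from a stratification of the module category and from inner products of affine PBW vectors.

We show that the $R$-matrix suffices in every case, provided that it is applied to projective covers instead of deformations of simple modules.

\subsection{Quantum imaginary Schur-Weyl duality}
Let $\delta$ be the null root and let $\mathring{I}=\{1,\ldots,N\}$.
The imaginary cuspidal quotient $R^e(\delta)$ of $R(\delta)$ has self-dual simple modules $L_i=L_i^e(\delta)$, indexed by the \emph{colors} $i \in \mathring{I}$,
with projective covers $\Delta_i=\Delta_i^e(\delta)$; see Subsection \ref{sub:minuscule}.
For $\un=(n_i) \in \Z_{\geq 0}^{\mathring{I}}$, put
\begin{equation} \label{eq:tensorspaces}
L^e(\un)=L_1^{\circ n_1} \circ \cdots \circ L_N^{\circ n_N}, \quad
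\Delta^e(\un)=\Delta_1^{\circ n_1} \circ \cdots \circ \Delta_N^{\circ n_N}, \quad
H_{\un}=H_{n_1} \otimes \cdots \otimes H_{n_N},
\end{equation}
where $H_n$ is the Hecke algebra of $\mathfrak{S}_n$ with parameter $t$.
We write $\grend$ for endomorphisms of degree zero.

\begin{theorem}[Theorem \ref{thm:main}] \label{thm:intro}
The module $\Delta^e(\un)$ has no nonzero endomorphism of negative degree, and every endomorphism of $L^e(\un)$ has degree zero.
There are algebra isomorphisms
\[
\grend_R(\Delta^e(\un)) \simeq \grend_R(L^e(\un)) \simeq H_{\un}
\]
under which the convolution product of endomorphisms becomes the standard embedding $H_{\um} \otimes H_{\un} \to H_{\um+\un}$.
\end{theorem}

This is the main theorem of \cite[Theorems 1.1 and 4.2]{Mu}, in the same generality.

\subsection{Outline of the proof}
Put $\Delta=\bigoplus_i \Delta_i$.
The Mackey filtration provides an endomorphism $\sigma$ of $\Delta \circ \Delta$ of degree zero that interchanges the factors up to lower terms.
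The $R$-matrix of $\Delta \circ \Delta$ then has the form $\sR=\Pi\sigma+\rho$, where $\Pi$ is an explicit polynomial and $\rho \in \End(\Delta)^{\otimes 2}$.
We never need to compute $\rho$.

The ring $\End(\Delta_i)$ is commutative, and a homomorphism from it to a polynomial ring supplies a spectral parameter.
The leading coefficient $\sT$ of $\sR$ inherits the Yang-Baxter equation for all colors at once.
This gives both the braid relations and the compatibility with convolution.
For one color, the formula for $\sR^2$ becomes
\[
(\sT+F(\xi))(\sT+F(\xi^{-1}))=\Gamma(\xi),
\]
with an unknown rational function $F$ and an explicit one $\Gamma$.
In type $A$, the function $F$ is a multiple of $(1-\xi)^{-1}$, and $\Gamma(\xi)=(\xi-t)(t\xi-1)/(\xi-1)^2$.
The quadratic relation can be read off from this.
In the other types $\Gamma=1$, which forces $\sT^2=1$.

Besides the basic theory of quiver Hecke algebras and their intertwiners, we quote two general theorems:
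the cyclotomic categorification theorem \cite{KK} and the orthonormality of crystal bases \cite{Ka91}.
Both are used only to describe the single algebra $R^e(\delta)$.
No result of \cite{KM17,Mc,Mu} is used.

Several ideas are borrowed.
Deriving the braid relations from $R$-matrices goes back to \cite{KM17,Mc}, and Subsection \ref{sub:mackey} follows the Mackey arguments of \cite{KM17,Mc,Mu}.
Minuscule imaginary modules were studied through the cyclotomic quotient of level one in \cite{Kl,KM19},
and the vectors $v_i$ in Subsection \ref{sub:minuscule} are canonical basis elements of the adjoint representation, as in \cite{Lu}.
The relation between Hecke generators and solutions of the Yang-Baxter equation with one pole is familiar as Baxterization \cite{Jo}; we use it in the reverse direction.
Sorting eigenvalues by roots of unity in Subsection \ref{sub:other} is an elementary instance of Webster's unfurling \cite{We}.

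\section{Preliminaries}

\subsection{Notations and conventions}
The field $\kk$ is arbitrary, and $\kbar$ is its algebraic closure.
Modules are graded and finitely generated, and $q$ denotes the grading shift.
The space $\Hom$ of all homomorphisms is graded, and $\hom$ is its part of degree zero.
Superscripts indicate the factors on which an operator acts: for $\bb=y \otimes y'$, we have $\bb^{21}=y' \otimes y$ and $\bb^{13}=y \otimes 1 \otimes y'$.
Let $w[h,h] \in \mathfrak{S}_{2h}$ be the permutation that exchanges $k$ and $h+k$ for $1 \leq k \leq h$.

\subsection{Quantum groups}
Let $(a_{i,j})_{i,j \in I}$ be the Cartan matrix of type $X_N^{(1)}$, where $I=\{0\} \sqcup \mathring{I}$.
In type $A$ the vertices are numbered cyclically.
Let $\mathring{\mathfrak{g}}$ be the simple Lie algebra attached to $\mathring{I}$, and let $\theta$ be its highest root.
The affine and finite root lattices are $\sQ$ and $\mathring{\sQ}$, with positive cones $\sQ_+$ and $\mathring{\sQ}_+$.
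We write
\[
\delta=\alpha_0+\theta=\sum_{j \in I} \mm_j \alpha_j, \quad h=\height \delta, \quad d_j=(\alpha_j,\alpha_j)/2, \quad r=d_0 \in \{1,2,3\},
\]
where the form is normalized by $\min_j d_j=1$.
A vertex $j$ is \emph{long} if $d_j=r$, and \emph{short} otherwise.
For a short vertex $j$ we have $d_j=1$, and $\mm_j/r$ is an integer because it is a coefficient of the coroot $\theta^{\vee}$.

Let $e_i,f_i,K_i$ be the generators of the affine quantum group, and put $q_i=q^{d_i}$.
Let $V$ be the irreducible module with highest weight the fundamental weight $\varpi_0$, and let $v$ be a highest weight vector.
For $\alpha \in \mathring{\sQ}$, denote by $V[\alpha]$ its weight space of weight $\varpi_0-\delta+\alpha$.
The sum of these spaces is the $U_q(\mathring{\mathfrak{g}})$-module generated by $f_0v$, which is integrable of highest weight $\theta$.
It therefore has the character of the adjoint representation:
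\begin{equation} \label{eq:adjoint}
\dim V[\alpha]=\begin{cases}
1 & \text{if $\alpha$ is a root of $\mathring{\mathfrak{g}}$}, \\
N & \text{if $\alpha=0$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
We equip $V$ with the symmetric form such that $(v,v)=1$ and $(f_iu,u')=(u,q_i^{-1}K_ie_iu')$.
The Kashiwara operators satisfy $\tilde{f}_i^{\,m}u=f_i^{(m)}u$ whenever $e_iu=0$.

\begin{theorem}[{\cite[Proposition 5.1.1]{Ka91}}] \label{thm:crystal}
On the crystal lattice of $V$, this form takes values regular at $q=0$.
The crystal basis is orthonormal for the form induced at $q=0$.
\end{theorem}

\subsection{Quiver Hecke algebras}
We use the polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ of \cite{Mu}.
Thus $Q_{i,i}=0$, and $Q_{i,j}=1$ if $a_{i,j}=0$. For adjacent vertices they are:
\begin{itemize}
\item $Q_{0,1}=(u-v)(v-tu)$ in type $A_1^{(1)}$;
\item $Q_{j,j+1}=u-v$ for $j<N$ and $Q_{N,0}=u-tv$ in type $A_N^{(1)}$ with $N \geq 2$;
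\item $Q_{i,j}=u^{-a_{i,j}}-v^{-a_{j,i}}$ for $i<j$ in the other types.
\end{itemize}
Over an algebraically closed field, any choice of parameters takes this form after rescaling the generators \cite{Ka12,Mu}.

For $\beta \in \sQ_+$ of height $n$, let $I^{\beta}$ be the set of words $\nu \in I^n$ with $\sum_a \alpha_{\nu_a}=\beta$.
The algebra $R(\beta)$ of \cite{KL,Ro} is generated by orthogonal idempotents $e(\nu)$ $(\nu \in I^{\beta})$ with sum $1$,
elements $x_1,\ldots,x_n$ commuting with each other and with the $e(\nu)$, and elements $\tau_1,\ldots,\tau_{n-1}$.
The remaining relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k, \quad \tau_k\tau_l=\tau_l\tau_k \ (\lvert k-l \rvert>1), \quad \tau_kx_l=x_l\tau_k \ (l \neq k,k+1), \\
(\tau_kx_{k+1}-x_k\tau_k)e(\nu)=(x_{k+1}\tau_k-\tau_kx_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}e(\nu), \\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu), \\
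(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
\end{gather*}
It is graded by $\deg e(\nu)=0$, $\deg x_ke(\nu)=2d_{\nu_k}$ and $\deg \tau_ke(\nu)=-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$.

We use the basis theorem and the Mackey theorem \cite[Theorem 2.5, Proposition 2.18]{KL}, \cite[Theorem 3.7]{Ro}.
The idempotent $e(\beta,\gamma)$ is the sum of the $e(\nu\nu')$ with $\nu \in I^{\beta}$ and $\nu' \in I^{\gamma}$.
The convolution product $M \circ M'$ is generated by its subspace $M \boxtimes M' \simeq M \otimes M'$, and convolution is left adjoint to restriction.
A \emph{symmetric polynomial} is an element $\sum_{\nu} g_{\nu}(x)e(\nu)$ invariant under simultaneous permutations of the variables and the letters.
Such elements are central.

The intertwiners are defined by $\varphi_ke(\nu)=(\tau_k(x_k-x_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$, and $\varphi_ke(\nu)=\tau_ke(\nu)$ otherwise.

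\begin{theorem}[{\cite[Section 1.3]{KKK}}] \label{thm:KKK}
The $\varphi_k$ satisfy the braid relations, so $\varphi_w$ is defined for every permutation $w$.
We have $\varphi_wx_k=x_{w(k)}\varphi_w$ and
\begin{equation} \label{eq:phisquare}
\varphi_{w^{-1}}\varphi_we(\nu)=\prod_{a<b,\ w(a)>w(b),\ \nu_a \neq \nu_b} Q_{\nu_a,\nu_b}(x_a,x_b)\,e(\nu).
\end{equation}
For an $R(\delta)$-module $M$, the rule $u \boxtimes u' \mapsto \varphi_{w[h,h]}(u' \boxtimes u)$ defines an endomorphism $\sR$ of $M \circ M$,
and $\sR^{12}\sR^{23}\sR^{12}=\sR^{23}\sR^{12}\sR^{23}$ on $M^{\circ 3}$.
\end{theorem}

Expanding $\varphi_w$ and moving the polynomials to the right gives
\begin{equation} \label{eq:phileading}
\varphi_we(\nu)=\tau_w\prod_{a<b,\ w(a)>w(b),\ \nu_a=\nu_b}(x_a-x_b)\,e(\nu)+(\text{terms with fewer than $\ell(w)$ factors $\tau_k$}).
\end{equation}

\subsection{Cyclotomic quotients}
For $\beta \in \alpha_0+\mathring{\sQ}_+$, let $C(\beta)$ be the quotient of $R(\beta)$ by the idempotents $e(\nu)$ with $\nu_1 \neq 0$.
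Every word in $I^{\beta}$ contains the letter $0$ exactly once, and the variable attached to that letter defines a symmetric polynomial $Z$ of degree $2r$.
In $C(\beta)$ we have $Z=x_1$.
So $C(\beta)$ is the cyclotomic quotient of weight $\varpi_0$ over the graded base ring $\kk[Z]$, with cyclotomic polynomial $u-Z$, in the sense of \cite[Section 4.1]{KK}.

\begin{theorem}[{\cite[Theorems 4.5, 5.1, 5.2 and 6.2]{KK}}] \label{thm:KK}
The algebra $C(\beta)$ is free of finite rank over $\kk[Z]$.
It has $\dim V[\delta-\beta]$ simple modules up to isomorphism and shift.
For $\nu,\nu' \in I^{\beta}$ and $n=\height \beta$,
\[
\dim_q e(\nu)C(\beta)e(\nu')=\frac{(f_{\nu_n} \cdots f_{\nu_1}v,\ f_{\nu'_n} \cdots f_{\nu'_1}v)}{1-q^{2r}}.
\]
\end{theorem}

The last formula expresses that the cyclotomic induction and restriction functors obey the commutation relations of $f_j$ and $q_i^{-1}K_ie_i$; see also \cite{OP}.

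\section{Imaginary strata}

\subsection{Minuscule imaginary modules} \label{sub:minuscule}
Let $p \colon \sQ \to \mathring{\sQ}$ be the projection with kernel $\Z\delta$.
Call a decomposition $\delta=\beta+\gamma$ in $\sQ_+$ \emph{admissible} if $\beta$ is a sum of positive roots in $p^{-1}(-\mathring{\sQ}_+)$
and $\gamma$ is a sum of positive roots in $p^{-1}(\mathring{\sQ}_+)$.
By definition, $R^e(\delta)$ is the quotient of $R(\delta)$ by the idempotents $e(\beta,\gamma)$ of the inadmissible decompositions.

\begin{lemma}
We have $R^e(\delta)=C(\delta)$.
\end{lemma}

\begin{proof}
A decomposition with $\beta=\alpha_j$ and $j \neq 0$ is inadmissible, so $R^e(\delta)$ is a quotient of $C(\delta)$.
Conversely, suppose that $\beta,\gamma \neq 0$ and that $e(\beta,\gamma) \neq 0$ in $C(\delta)$.
Then $\beta$ contains $\alpha_0$ and $C(\beta) \neq 0$.
By Theorem \ref{thm:KK} and (\ref{eq:adjoint}), $\gamma$ is a positive root of $\mathring{\mathfrak{g}}$, so the decomposition is admissible.
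\end{proof}

From now on we write $C=C(\delta)$.

\begin{proposition} \label{prop:minuscule}
For each $i \in \mathring{I}$, there is a unique self-dual simple $C$-module $L_i$ with $e(\delta-\alpha_i,\alpha_i)L_i \neq 0$.
Every simple $C$-module is a shift of some $L_i$.
The projective covers $\Delta_i$ of the $L_i$ have the following properties:
\begin{enumerate}
\item $\dim_q \Hom(\Delta_i,\Delta_j) \in \delta_{i,j}+q\Z[[q]]$;
\item the algebra $A_i=\End(\Delta_i)$ is commutative;
\item for each $i$, there are a word $\nu \in I^{\delta}$ with $\nu_1=0$, scalars $c_1=1, c_2,\ldots,c_h \in \kbar^{\times}$, and a graded algebra homomorphism
\[
\pi_i \colon A_i \to \kk(c_1,\ldots,c_h)[z] \quad (\deg z=2)
\]
that sends the action of a symmetric polynomial $g$ to the value of $g_{\nu}$ at $x_a=c_az^{d_{\nu_a}}$.
Moreover,
\begin{equation} \label{eq:linked}
\text{for each $b>1$ there is $a<b$ with $\nu_a \neq \nu_b$ and $Q_{\nu_a,\nu_b}(c_a,c_b)=0$.}
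\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i$. Starting from $\alpha_i$ and repeatedly climbing to the top of a root string, we reach $\theta$.
Read backwards, this gives positive roots $\gamma_0=\theta,\gamma_1,\ldots,\gamma_{l-1}=\alpha_i$, followed by $\gamma_l=0$, such that
\[
\gamma_s=\gamma_{s-1}-m_s\alpha_{j_s}, \quad m_s \geq 1, \quad V[\gamma_{s-1}+\alpha_{j_s}]=0 \quad (1 \leq s \leq l).
\]
Here $j_l=i$ and $m_l=1$.
Put $\nu=(0,j_1^{m_1},\ldots,j_l^{m_l})$ and
\[
\mathcal{N}=R(\alpha_0) \otimes R(m_1\alpha_{j_1}) \otimes \cdots \otimes R(m_l\alpha_{j_l}).
\]
As a product of nil-Hecke algebras, $\mathcal{N}$ is a matrix algebra over its center $\mathcal{S} \subset \kk[x_1,\ldots,x_h]$.
Accordingly, $Ce(\nu)$ is a direct sum of shifts of one projective module $P_i$.
We normalize $P_i$ so that its graded multiplicity is the bar-invariant polynomial $\prod_s [m_s]_{j_s}!$.

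\emph{Positivity.}
Let $v_i=f_{j_l}^{(m_l)} \cdots f_{j_1}^{(m_1)}f_0v \in V[0]$.
Theorem \ref{thm:KK} gives
\[
\dim_q \Hom(P_i,P_j)=(v_i,v_j)/(1-q^{2r}).
\]
Each divided power $f_{j_s}^{(m_s)}$ in $v_i$ is applied at the top of a $j_s$-string of length at least $m_s$.
Hence $v_i$ lies in the crystal lattice, and its class is the crystal element obtained by applying $\tilde{f}_i$ to the unique crystal element in $V[\alpha_i]$.
Each of the $N$ crystal elements in $V[0]$ is in the image of some $\tilde{f}_j$, and $j \neq 0$ because $\varpi_0-\theta$ is not a weight of $V$.
So the classes of $v_1,\ldots,v_N$ exhaust these $N$ elements, and are therefore distinct.
By Theorem \ref{thm:crystal}, the $P_i$ satisfy (1).

\emph{Simple modules.}
It follows that the $P_i$ are indecomposable and distinct up to shift.
By Theorem \ref{thm:KK}, their heads $L_i$ are all the simple $C$-modules up to shift.
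The module $L_i$ is self-dual because $\dim_q e(\nu)L_i=\prod_s [m_s]_{j_s}!$ is bar-invariant,
and $e(\delta-\alpha_i,\alpha_i)L_i \neq 0$ because $\nu_h=i$.
Conversely, let $M$ be simple with $e(\delta-\alpha_i,\alpha_i)M \neq 0$.
The algebra $C(\delta-\alpha_i)$ has only one simple module up to shift, so its nonzero idempotent $e(\nu_1,\ldots,\nu_{h-1})$ annihilates no nonzero module.
Thus $e(\nu)M \neq 0$, and $M$ is a shift of $L_i$.
This proves the first two assertions and (1), with $\Delta_i=P_i$.

\emph{Commutativity.}
Put $\beta=\delta-\gamma_{s-1}$, $j=j_s$, $m=m_s$ and $e=e(\beta,m\alpha_j)$.
Since $V[\gamma_{s-1}+\alpha_j]=0$, every idempotent of a word ending in $j$ vanishes in $C(\beta)$.
By the Mackey theorem, the $R(\beta) \otimes R(m\alpha_j)$-bimodule $eR(\beta+m\alpha_j)e$ is generated by $e$ and by elements
$\tau_we(\beta-k\alpha_j,k\alpha_j,m\alpha_j)$ with $k \geq 1$.
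The latter vanish in $C(\beta+m\alpha_j)$, so $eC(\beta+m\alpha_j)e$ is a quotient of $C(\beta) \otimes R(m\alpha_j)$.
By induction on $s$, the algebra $e(\nu)Ce(\nu)$ is a quotient of $\mathcal{N}$.
Hence $A_i=\mathcal{S}/(\mathcal{S} \cap J)$, where $J$ is the ideal of polynomials $g \in \kk[x_1,\ldots,x_h]$ such that $ge(\nu)=0$ in $C$.
This proves (2).

\emph{The homomorphism $\pi_i$.}
The ideal $J$ is homogeneous, and it contains no power of $x_1$ because $C$ is free over $\kk[Z]$.
So it has a zero $c \in \kbar^h$ with $c_1=1$, and the substitution $x_a=c_az^{d_{\nu_a}}$ defines $\pi_i$.
Let $b>1$, and let $w$ move the $b$-th letter to the front while keeping the order of the others.
As $\nu_b \neq 0$, we have $\varphi_we(\nu)=0$ in $C$.
By (\ref{eq:phisquare}), $J$ contains $\prod_{a<b,\ \nu_a \neq \nu_b} Q_{\nu_a,\nu_b}(x_a,x_b)$, which gives (\ref{eq:linked}).
Since $Q_{j,k}(u,0)$ is a nonzero monomial for $j \neq k$, induction on $b$ shows that $c_b \neq 0$.
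\end{proof}

\subsection{Imaginary induction and restriction} \label{sub:mackey}
Put
\[
\Delta=\bigoplus_{i \in \mathring{I}} \Delta_i, \quad L=\bigoplus_{i \in \mathring{I}} L_i, \quad B=\End(\Delta), \quad E_n=\grend_R(\Delta^{\circ n}).
\]
The algebra $B$ is non-negatively graded, and $B_0$ is spanned by the projections onto the $\Delta_i$.

Let $\tilde{\tau}_k \in R(n\delta)$ be $\tau_{w[h,h]}$ acting on the $k$-th and $(k+1)$-th blocks of weight $\delta$.
It has degree $-(\delta,\delta)=0$.
Define $\tilde{\tau}_w$ for $w \in \mathfrak{S}_n$ by choosing a reduced expression.
Let $\Res$ denote restriction to $R(\delta)^{\otimes n}$, and let $\mathfrak{S}_n$ act on $n$-fold tensors by permuting the factors.

\begin{lemma} \label{lem:mackey}
For a $C$-module $M$, we have $\Res M^{\circ n}=\bigoplus_{w \in \mathfrak{S}_n} \tilde{\tau}_wM^{\boxtimes n}$.
The subspaces $\mathcal{F}_l=\bigoplus_{\ell(w) \leq l} \tilde{\tau}_wM^{\boxtimes n}$ are submodules,
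and the maps $y \mapsto \tilde{\tau}_w(w^{-1}y)$ identify $\mathcal{F}_l/\mathcal{F}_{l-1}$ with a direct sum of copies of $M^{\otimes n}$ indexed by the $w$ of length $l$.
An element of $\Res M^{\circ n}$ obtained from $M^{\boxtimes n}$ using fewer than $lh^2$ factors $\tau_k$ lies in $\mathcal{F}_{l-1}$.
\end{lemma}

\begin{proof}
Consider a shuffle of $n$ words of $M$ that splits into $n$ blocks of weight $\delta$.
The first block takes an initial segment from each word.
Every nonempty initial segment contains the letter $0$, and the block contains $0$ only once.
So the block is one entire word, and by induction the shuffle permutes the $n$ words as blocks.
Thus only these shuffles contribute to the Mackey filtration.
The last assertion follows from the basis theorem, since $\tilde{\tau}_w$ has $\ell(w)h^2$ factors.
\end{proof}

In particular, $\Res M^{\circ n}$ is a $C^{\otimes n}$-module.
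Since $\Delta^{\otimes n}$ is projective over $C^{\otimes n}$, the space
\begin{equation} \label{eq:adjunction}
\Hom_R(\Delta^{\circ n},M^{\circ n})=\Hom(\Delta^{\otimes n},\Res M^{\circ n})
\end{equation}
has a filtration whose subquotients are copies of $\Hom(\Delta,M)^{\otimes n}$, one for each $w \in \mathfrak{S}_n$.
Taking $n=2$ and $M=\Delta$, we may choose homomorphisms of degree zero
\begin{equation} \label{eq:sigma}
\sigma_{i,j} \colon \Delta_i \circ \Delta_j \to \Delta_j \circ \Delta_i, \quad
\sigma_{i,j}(u \boxtimes u') \equiv \tilde{\tau}_1(u' \boxtimes u) \mod \mathcal{F}_0.
\end{equation}
Put $\sigma=\sum_{i,j} \sigma_{i,j} \in E_2$.
For $w \in \mathfrak{S}_n$, let $\sigma_w \in E_n$ be the product of the $\sigma^{k,k+1}$ along a reduced expression of $w$.

\begin{proposition} \label{prop:basis}
For any choice of $\sigma$ satisfying (\ref{eq:sigma}), the following hold.
\begin{enumerate}
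\item The $\sigma_w$ form a basis of $\End_R(\Delta^{\circ n})$ as a left $B^{\otimes n}$-module.
In particular, this algebra is non-negatively graded, and $E_n=\bigoplus_w B_0^{\otimes n}\sigma_w$.
\item Every element of $E_n$ descends to $L^{\circ n}$, and this gives an isomorphism $E_n \simeq \End_R(L^{\circ n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:sigma}) and Lemma \ref{lem:mackey}, we have $\sigma_w(y) \equiv \tilde{\tau}_{w^{-1}}(wy) \bmod \mathcal{F}_{\ell(w)-1}$ for $y \in \Delta^{\boxtimes n}$.
Hence $\Hom(\Delta,M)^{\otimes n}\sigma_w$ maps isomorphically onto the subquotient of (\ref{eq:adjunction}) indexed by $w^{-1}$.
For $M=\Delta$ this is (1).

For $M=L$ we have $\Hom(\Delta,L) \simeq B_0$.
So composition with $\Delta^{\circ n} \to L^{\circ n}$ is an isomorphism $E_n \simeq \Hom_R(\Delta^{\circ n},L^{\circ n})$, and the latter space lies in degree zero.
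It remains to see that every element of this space factors through $L^{\circ n}$.
By Proposition \ref{prop:minuscule} (1), all composition factors of the kernel of $\Delta^{\otimes n} \to L^{\otimes n}$ are strictly positive shifts of the modules $L_{i_1} \otimes \cdots \otimes L_{i_n}$.
Those of $\Res L^{\circ n}$ are unshifted.
Therefore a map $\Delta^{\otimes n} \to \Res L^{\circ n}$ of degree zero kills this kernel.
\end{proof}

\section{Quantum imaginary Schur-Weyl duality}

\subsection{Action of the Hecke algebra}
The algebra $H_n$ has generators $T_1,\ldots,T_{n-1}$, subject to the braid relations and to $(T_k+1)(T_k-t)=0$.
The standard embedding $H_m \otimes H_n \to H_{m+n}$ sends $T_k \otimes 1$ to $T_k$ and $1 \otimes T_k$ to $T_{m+k}$.
Applying it to each color gives $\iota_{\um,\un} \colon H_{\um} \otimes H_{\un} \to H_{\um+\un}$, in the notation of (\ref{eq:tensorspaces}).

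\begin{theorem} \label{thm:main}
The following hold in every untwisted affine type and over every field.
\begin{enumerate}
\item The algebra $\End_R(\Delta^e(\un))$ is non-negatively graded.
\item The algebra $\End_R(L^e(\un))$ lies in degree zero.
\item For $i<j$, the space $\hom_R(\Delta_j \circ \Delta_i,\Delta_i \circ \Delta_j)$ is spanned by an isomorphism $\kappa_{j,i}$.
It descends to an isomorphism that spans $\hom_R(L_j \circ L_i,L_i \circ L_j)$.
\item There are algebra isomorphisms $\grend_R(\Delta^e(\un)) \simeq \grend_R(L^e(\un)) \simeq H_{\un}$ with the following property.
Identify $\Delta^e(\um) \circ \Delta^e(\un)$ with $\Delta^e(\um+\un)$ by sorting the colors with the least possible number of maps $\kappa_{j,i}$.
Then the homomorphism
\[
\grend_R(\Delta^e(\um)) \otimes \grend_R(\Delta^e(\un)) \to \grend_R(\Delta^e(\um+\un))
\]
given by convolution corresponds to $\iota_{\um,\un}$. The same holds with $L^e$ in place of $\Delta^e$.
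\end{enumerate}
\end{theorem}

We deduce the theorem from the next proposition, whose proof takes up the rest of the paper.

\begin{proposition} \label{prop:T}
There are scalars $\mu_i \in \kk$ and signs such that the maps
\[
\sT_{i,i}=\pm(\sigma_{i,i}+\mu_i), \quad \sT_{i,j}=\sigma_{i,j} \ (i \neq j)
\]
and their sum $\sT \in E_2$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sT^{12}\sT^{23}\sT^{12}=\sT^{23}\sT^{12}\sT^{23}$;
\item $\sT_{i,j}$ is invertible for $i \neq j$;
\item $(\sT_{i,i}+1)(\sT_{i,i}-t)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The modules $\Delta^e(\un)$ and $L^e(\un)$ are summands of $\Delta^{\circ n}$ and $L^{\circ n}$, where $n=\sum_i n_i$.
So Proposition \ref{prop:basis} gives (1), (2) and the isomorphism $\grend_R(\Delta^e(\un)) \simeq \grend_R(L^e(\un))$, which is compatible with convolution.
Together with (b) it gives (3), and $\kappa_{j,i}$ is a nonzero multiple of $\sT_{j,i}$.

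By (a), the product $\sT_w$ of the $\sT^{k,k+1}$ along a reduced expression depends only on $w$.
By (a) and (c), these operators define a homomorphism $H_{\un} \to \grend_R(\Delta^e(\un))$.
Up to signs, $\sT$ is itself a choice of $\sigma$ as in (\ref{eq:sigma}).
So the $\sT_w$ with $w \in \mathfrak{S}_{n_1} \times \cdots \times \mathfrak{S}_{n_N}$ form a basis of the target by Proposition \ref{prop:basis}, and the homomorphism is bijective.

The identification in (4) is a nonzero multiple of $\sT_w$, where $w$ is the shortest permutation that sorts the colors.
Suppose that the positions $k$ and $k+1$ lie in the same factor $\Delta_i^{\circ m_i}$ or $\Delta_i^{\circ n_i}$.
Then $w(k+1)=w(k)+1$, so $ws_k=s_{w(k)}w$ has length $\ell(w)+1$.
Hence $\sT_w\sT^{k,k+1}=\sT^{w(k),w(k)+1}\sT_w$.
Since $w$ puts the first $m_i$ copies of $\Delta_i$ before the other $n_i$, this is the compatibility with $\iota_{\um,\un}$.
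\end{proof}

\subsection{Proof of (a) and (b)}
Let $\sR$ be the endomorphism of $\Delta \circ \Delta$ from Theorem \ref{thm:KKK}.
Define $\Pi,\Theta \in R(\delta) \otimes R(\delta)$ by their components on $e(\nu) \otimes e(\nu')$:
\[
\Pi=\prod_{\nu_a=\nu'_b}(x_a-x'_b), \quad \Theta=\prod_{\nu_a \neq \nu'_b} Q_{\nu_a,\nu'_b}(x_a,x'_b).
\]
Here $a$ and $b$ run independently over $1,\ldots,h$, and $x_a$, $x'_b$ are the variables of the first and the second factor.
Both elements are symmetric in each set of variables, so they act as elements of $A \otimes A$, where $A=\bigoplus_i A_i \subset B$.
Put $D=\deg \Pi$.
The definition of $\sR$, together with (\ref{eq:phisquare}), (\ref{eq:phileading}) and (\ref{eq:sigma}), gives
\begin{equation} \label{eq:R}
\sR\bb=\bb^{21}\sR \ \ (\bb \in B \otimes B), \qquad \sR^2=\Theta, \qquad \sR=\Pi\sigma+\sum_{i,j}\rho_{i,j},
\end{equation}
for some $\rho_{i,j} \in \Hom(\Delta_i,\Delta_j) \otimes \Hom(\Delta_j,\Delta_i)$ of degree $D$.

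For $y \in A_i \otimes A_i$, write $y(z_1,z_2)=(\pi_i \otimes \pi_i)(y)$.
Let $\lambda_i$ be the value $\Pi(1,0)$ for the color $i$.
It is a product of some of the $c_a$, hence nonzero.
We set
\[
\mu_i=\rho_{i,i}(1,0)/\lambda_i, \qquad \sT_{i,i}=\sigma_{i,i}+\mu_i.
\]
For the moment $\mu_i$ lies in the field $\kk(c_1,\ldots,c_h)$, and we work in $\kbar \otimes E_n$.
We show that $\mu_i \in \kk$, and choose the signs, in Subsections \ref{sub:typeA} and \ref{sub:other}.

By Proposition \ref{prop:basis}, $\End_R(\Delta^{\circ n})$ is the direct sum of the spaces $(B_{l_1} \otimes \cdots \otimes B_{l_n})E_n$.
We call $(l_1,\ldots,l_n)$ the \emph{multidegree}.
Using (\ref{eq:R}), write $\sR=\sum_k \bb_k\epsilon_k$, where $\epsilon_k \in \{1,\sigma\}$ and each $\bb_k \in B \otimes B$ has a multidegree $(l,D-l)$.
In a product of copies of $\sR$, expand the rightmost copy, move its coefficient to the far left by the first identity in (\ref{eq:R}), and repeat.
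We obtain
\begin{align}
\sR^2&=\sum_{k,l} \bb_l^{21}\bb_k^{12}\,\epsilon_k\epsilon_l, \label{eq:square} \\
\sR^{12}\sR^{23}\sR^{12}&=\sum_{k,l,m} \bb_m^{23}\bb_l^{13}\bb_k^{12}\,\epsilon_k^{12}\epsilon_l^{23}\epsilon_m^{12}, \label{eq:left} \\
\sR^{23}\sR^{12}\sR^{23}&=\sum_{k,l,m} \bb_m^{12}\bb_l^{13}\bb_k^{23}\,\epsilon_k^{23}\epsilon_l^{12}\epsilon_m^{23}. \label{eq:right}
\end{align}
For $i \neq j$, both factors of $\rho_{i,j}$ have positive degree by Proposition \ref{prop:minuscule} (1).
So the terms of $\sR$ of multidegree $(D,0)$ or $(0,D)$ come only from $\Pi\sigma$ and the $\rho_{i,i}$, and their coefficients lie in $A \otimes A$.

The $\pi_i$ at $z=1$ combine to an algebra homomorphism $\pi \colon A \to \kbar \otimes B_0$ that is the identity on $B_0$.
By Proposition \ref{prop:basis}, applying $\pi$ to each factor of the coefficient gives a well-defined linear map $A^{\otimes n}E_n \to \kbar \otimes E_n$, also denoted by $\pi$.

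\begin{proof}[Proof of (a)]
Let $\sT'=\sum_k \pi(\bb_k)\epsilon_k$, summed over the terms of multidegree $(D,0)$.
On $\Delta_i \circ \Delta_j$ it equals $\lambda_j\sT_{i,j}$.
It interchanges the two colors, so $\sT'\bb=\bb^{21}\sT'$ for $\bb \in B_0 \otimes B_0$.
Therefore (\ref{eq:left}) and (\ref{eq:right}) also hold for $\sT'$, with coefficients $\pi(\bb_k)$.

A term in (\ref{eq:left}) or (\ref{eq:right}) has multidegree $(2D,D,0)$ exactly when $\bb_k$, $\bb_l$ and $\bb_m$ all have multidegree $(D,0)$.
Take this component of the Yang-Baxter equation for $\sR$ and apply $\pi$.
The result is the braid relation for $\sT'$.
On $\Delta_i \circ \Delta_j \circ \Delta_k$, each side of the braid relation uses the components $(i,j)$, $(i,k)$ and $(j,k)$ once.
The relation is thus unaffected by rescaling components by nonzero scalars.
This proves (a), for any choice of signs.
\end{proof}

\begin{proof}[Proof of (b)]
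Let $i \neq j$, and take the component of multidegree $(2D,0)$ in (\ref{eq:square}) on $\Delta_i \circ \Delta_j$.
On the right, $\bb_k$ must have multidegree $(D,0)$ and $\bb_l$ must have multidegree $(0,D)$.
Only the terms of $\Pi\sigma$ contribute, so we get a left multiple of $\sigma_{j,i}\sigma_{i,j}$.
On the left we get $\Theta|_{x'=0}$, whose image under $\pi$ is $\prod_{\nu_a \neq \nu_b} Q_{\nu_a,\nu_b}(c_a,0) \neq 0$.
Hence $\sigma_{j,i}\sigma_{i,j} \neq 0$.
It is a scalar, since $\grend_R(\Delta_i \circ \Delta_j)=\kk$ by Proposition \ref{prop:basis}.
Exchanging $i$ and $j$ completes the proof.
\end{proof}

\subsection{The quadratic relation}
Fix $i \in \mathring{I}$, with $\nu$ and $c_1,\ldots,c_h$ as in Proposition \ref{prop:minuscule} (3).
From now on we abbreviate $\sT=\sT_{i,i}$, $\sigma=\sigma_{i,i}$ and $\rho=\rho_{i,i}$.
Define rational functions
\[
F(\xi)=\frac{\rho(\xi,1)}{\Pi(\xi,1)}-\mu_i, \qquad \Gamma(\xi)=\frac{\Theta(\xi,1)}{\Pi(\xi,1)\Pi(1,\xi)}.
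\]

\begin{lemma} \label{lem:unitarity}
The function $(1-\xi^r)F(\xi)$ is a polynomial of degree less than $r$, and
\begin{equation} \label{eq:unitarity}
(\sT+F(\xi))(\sT+F(\xi^{-1}))=\Gamma(\xi).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:sigma}), the element $\partial=\sigma(Z \otimes 1)-(1 \otimes Z)\sigma$ lies in $A_i \otimes A_i$.
Since $A_i$ is commutative, the identity $\sR(Z \otimes 1)=(1 \otimes Z)\sR$ reads
\[
\Pi\partial=(1 \otimes Z-Z \otimes 1)\rho.
\]
We have $\pi_i(Z)=z^r$, so $(1-\xi^r)(F(\xi)+\mu_i)=\partial(\xi,1)$ is a polynomial.
The polynomials $\rho(z_1,z_2)$ and $\Pi(z_1,z_2)$ are homogeneous of the same degree, so $F(\infty)=0$ by the definition of $\mu_i$.
This proves the first assertion.

Applying $\pi_i \otimes \pi_i$ to the coefficients in (\ref{eq:square}) on $\Delta_i \circ \Delta_i$ gives
\[
\Theta(\xi,1)=\bigl(\Pi(\xi,1)\sigma+\rho(\xi,1)\bigr)\bigl(\Pi(1,\xi)\sigma+\rho(1,\xi)\bigr).
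\]
Dividing by $\Pi(\xi,1)\Pi(1,\xi)$ yields (\ref{eq:unitarity}).
\end{proof}

\subsection{The $A_N^{(1)}$ case} \label{sub:typeA}
Here $r=1$ and every letter occurs once in $\nu$, so we may index the scalars $c$ by the letters $j \in I$.
With this indexing $c_0=1$.
To the $N+1$ edges of the cycle, attach the numbers
\[
u_j=c_{j+1}/c_j \ \ (0 \leq j<N), \qquad u_N=tc_0/c_N.
\]
Their product is $t$.
By (\ref{eq:linked}), every letter other than $0$ is joined to an earlier letter of $\nu$ by an edge with $u_j=1$.
These $N$ edges are distinct.
So $N$ of the $u_j$ equal $1$, and the remaining one equals $t$.
In particular, all $c_j$ lie in $\kk$, and hence $\mu_i \in \kk$.

The $j$-th edge contributes $c_j^2(\xi-u_j)(1-u_j\xi)$ to $\Theta(\xi,1)$; this is also true for the two edges when $N=1$.
The letter $j$ contributes $-c_j^2(\xi-1)^2$ to $\Pi(\xi,1)\Pi(1,\xi)$.
Thus
\[
\Gamma(\xi)=\prod_{j \in I} \frac{(\xi-u_j)(u_j\xi-1)}{(\xi-1)^2}=\frac{(\xi-t)(t\xi-1)}{(\xi-1)^2}=t-(t-1)^2\frac{\xi}{(1-\xi)^2}.
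\]
By Lemma \ref{lem:unitarity}, $F(\xi)=\eta/(1-\xi)$ for a scalar $\eta$, and (\ref{eq:unitarity}) becomes
\[
\sT^2+\eta\sT-\eta^2\frac{\xi}{(1-\xi)^2}=t-(t-1)^2\frac{\xi}{(1-\xi)^2}.
\]
Hence $\sT^2+\eta\sT=t$ and $\eta=\pm(t-1)$.
So $\sT$ or $-\sT$ satisfies (c), which proves Proposition \ref{prop:T} in type $A_N^{(1)}$.

\subsection{Other types} \label{sub:other}
Now $t=1$.
By (\ref{eq:linked}) and induction on $a$, we have $c_a=1$ if $\nu_a$ is long, and $c_a^r=1$ if $\nu_a$ is short.
For any tuple $c$ with these two properties, put
\[
G(\xi)=\prod_{\nu_a<\nu_b} Q_{\nu_a,\nu_b}(c_a\xi^{d_{\nu_a}},c_b) \bigg/ \prod_{\nu_a=\nu_b}(c_a\xi^{d_{\nu_a}}-c_b).
\]
The numerator and the denominator have the same degree, because $(\delta,\delta)=0$.
For our tuple $c$, we have $\Gamma(\xi)=G(\xi)G(\xi^{-1})$.
The algebra $\grend_R(\Delta_i^{\circ 2})$ has basis $1,\sigma$, so comparing coefficients of $1$ and $\sT$ in (\ref{eq:unitarity}) shows that
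\begin{equation} \label{eq:constant}
\Gamma(\xi)-F(\xi)F(\xi^{-1}) \quad \text{is constant.}
\end{equation}

\begin{lemma} \label{lem:gamma}
We have $\Gamma=1$.
\end{lemma}

\begin{proof}
Every nonconstant factor of $G$ that involves a long vertex is $\pm(\xi^r-1)$, whatever $c$ is.
Call $c$ \emph{balanced} if
\[
\prod_{\nu_a=j}(u-c_a)=(u^r-1)^{\mm_j/r} \quad \text{for every short vertex $j$}.
\]
For a balanced tuple, the factors attached to two equal or adjacent short vertices also multiply to a power of $\xi^r-1$, up to sign.
Since $G$ has degree zero, it follows that $G=\pm 1$.
It therefore suffices to show that our tuple $c$ is balanced.
This is automatic if $r=1$ or if $r$ is the characteristic of $\kk$, so we exclude these cases.

For each $r$-th root of unity $\zeta$, let $\beta_{\zeta}$ be the sum of the $\alpha_{\nu_a}$ over all $a$ such that $\nu_a$ is short and $c_a=\zeta$.
The average of the $\beta_{\zeta}$ is $\beta=\sum_{j \text{ short}} (\mm_j/r)\alpha_j \in \mathring{\sQ}$, and $c$ is balanced exactly when every $\beta_{\zeta}$ equals $\beta$.
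The factors attached to two short vertices contribute $-\frac{1}{2}\sum_{\zeta}(\beta_{\zeta},\beta_{\zeta})$ to the order of $G$ at $\xi=1$.
The other factors do not depend on $c$, and the total order is zero for a balanced tuple.
Hence
\[
\ord_{\xi=1}G=-\frac{1}{2}\sum_{\zeta}(\beta_{\zeta},\beta_{\zeta})+\frac{r}{2}(\beta,\beta)=-\frac{1}{2}\sum_{\zeta}(\beta_{\zeta}-\beta,\beta_{\zeta}-\beta).
\]
The vectors $\beta_{\zeta}-\beta$ sum to zero and lie in the even positive definite lattice $\mathring{\sQ}$.
If $c$ is not balanced, at least two of them are nonzero.
Then $\ord_{\xi=1}G \leq -2$, and $\Gamma$ has a pole of order at least $4$ at $\xi=1$.
This contradicts (\ref{eq:constant}), because $F$ has at most a simple pole there by Lemma \ref{lem:unitarity}.
\end{proof}

By (\ref{eq:constant}) and Lemma \ref{lem:gamma}, the function $F(\xi)F(\xi^{-1})$ is constant.
It vanishes at $\xi=0$, since $F$ is regular at $0$ and vanishes at $\infty$.
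So $F=0$, and (\ref{eq:unitarity}) gives $\sT^2=1$, which is (c).

Finally, compare $(\sigma+\mu_i)^2=1$ with the expansion of $\sigma^2$ in the $\kk$-basis $1,\sigma$.
We find that $2\mu_i$ and $\mu_i^2$ lie in $\kk$.
Moreover, $\mu_i$ is separable over $\kk$, because the $c_a$ are roots of unity.
Hence $\mu_i \in \kk$ in every characteristic.
This completes the proof of Proposition \ref{prop:T}, and with it the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{KKK18}

\bibitem[Jon90]{Jo}
V.~F.~R. Jones, \emph{Baxterization}, Internat. J. Modern Phys. B \textbf{4} (1990), 701--713.

\bibitem[KK12]{KK}
S.-J. Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem[KKK18]{KKK}
S.-J. Kang, M.~Kashiwara, and M.~Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018), 591--685.

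\bibitem[Kas91]{Ka91}
M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas12]{Ka12}
M.~Kashiwara, \emph{Notes on parameters of quiver Hecke algebras}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{88} (2012), 97--102.

\bibitem[KL09]{KL}
M.~Khovanov and A.~D. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[Kle14]{Kl}
A.~Kleshchev, \emph{Cuspidal systems for affine Khovanov-Lauda-Rouquier algebras}, Math. Z. \textbf{276} (2014), 691--726.

\bibitem[KM17]{KM17}
A.~Kleshchev and R.~Muth, \emph{Imaginary Schur-Weyl duality}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1157.

\bibitem[KM19]{KM19}
A.~Kleshchev and R.~Muth, \emph{Affine zigzag algebras and imaginary strata for KLR algebras}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4535--4583.

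\bibitem[Lus17]{Lu}
G.~Lusztig, \emph{The canonical basis of the quantum adjoint representation}, J. Comb. Algebra \textbf{1} (2017), 45--57.

\bibitem[McN17]{Mc}
P.~J. McNamara, \emph{Representations of Khovanov-Lauda-Rouquier algebras III: symmetric affine type}, Math. Z. \textbf{287} (2017), 243--286.

\bibitem[MT17]{MT}
P.~J. McNamara and P.~Tingley, \emph{Face functors for KLR algebras}, Represent. Theory \textbf{21} (2017), 106--131.

\bibitem[Mur26]{Mu}
H.~Murata, \emph{Quantum imaginary Schur-Weyl duality}, preprint (2026), arXiv:2607.01026.

\bibitem[OP14]{OP}
S.-j. Oh and E.~Park, \emph{Young walls and graded dimension formulas for finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$}, J. Algebraic Combin. \textbf{40} (2014), 1077--1102.

\bibitem[Rou08]{Ro}
R.~Rouquier, \emph{2-Kac-Moody algebras}, preprint (2008), arXiv:0812.5023.

\bibitem[Web16]{We}
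B.~Webster, \emph{Unfurling Khovanov-Lauda-Rouquier algebras}, preprint (2016), arXiv:1603.06311.

\end{thebibliography}

\end{document}
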